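\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\ad}{ad}
\def\C{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\vac{\mathsf{vac}}
\def\cF{\mathcal{F}}
\def\cB{\mathcal{B}}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\cc{\mathbf{c}}

\begin{document}
\title{On $R$-matrices of Instanton Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $R$-matrix of the instanton moduli space solves the quantum Yang-Baxter equation, and its classical limit is the Casimir element of the Heisenberg algebra. We classify the irreducible solutions with this classical limit, subject to one nondegeneracy condition in degree two. They are in bijection with pairs formed by a Calabi-Yau triple $t_1+t_2+t_3=0$ and a normalized rational function of one variable. Each of them is the $R$-matrix of a highest weight module over the affine Yangian of $\mathfrak{gl}_1$.

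We do not assume rationality, locality or conformal symmetry. The Virasoro algebra and all relations of the Yangian are deduced from the Yang-Baxter equation. In particular, the instanton $R$-matrices are the only nondegenerate solutions on the Fock space, and two of them can be coupled exactly when their parameters are related by triality.
\end{abstract}

\tableofcontents

\section{Introduction}

Solutions of the quantum Yang-Baxter equation (QYBE)
\begin{equation}\label{ybe}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u)
\end{equation}
arise from quantum groups, from conformal field theories, from gauge theories and from torus actions on symplectic varieties. These very different sources keep producing the same solutions. For a simple finite-dimensional Lie algebra the explanation goes back to Drinfeld \cite{Dr}: solutions whose classical limit is the Casimir element come from representations of the Yangian. The equation and its classical limit already determine the symmetry algebra.

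In this article we prove the corresponding statement for the $R$-matrix of the instanton moduli space. This operator was defined by Maulik and Okounkov \cite{MO}, who identified it with the reflection operator of Liouville theory. Smirnov \cite{Sm} computed it as an infinite product of fermionic operators and studied its expansion in the spectral parameter. We recall the beginning of this expansion.

Let $\cF=\C[p_1,p_2,\dots]$ be the Fock space, with the energy operator $d$ and the bosons $\alpha_n$, $n\neq0$:
\begin{equation}\label{heis}
[\alpha_m,\alpha_n]=m\,\delta_{m+n,0},\qquad [\alpha_n,d]=n\,\alpha_n .
\end{equation}
After the change $u\to-u$, the instanton $R$-matrix has the form
\begin{equation}\label{exp}
R(u)=1+\frac{\hbar\, r}{u}+\sum_{j\geq2}\frac{R_j}{u^j},\qquad
r=d\otimes1+1\otimes d-\sum_{n\neq0}\alpha_{-n}\otimes\alpha_n ,
\end{equation}
where $\hbar=t_1+t_2$. Write $A_\emptyset$ for the vacuum matrix element of an operator $A$ in the first tensor factor, and define $H$ and $K$ by
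\begin{equation}\label{HK}
(R_2)_\emptyset=\hbar H+\frac{\hbar^2}{2}d^2,\qquad
K=H-\frac{\hbar}{2}\sum_{n>0}n\,\alpha_{-n}\alpha_n .
\end{equation}
Then $H-\hbar d/2$ is Lehn's operator \cite{Lehn} of multiplication by the first Chern class of the tautological bundle on the Hilbert scheme, and
\begin{equation}\label{lehn}
K=\frac12\sum_{m,n>0}\big(t_1t_2\,\alpha_{-m}\alpha_{-n}\alpha_{m+n}-\alpha_{-m-n}\alpha_m\alpha_n\big).
\end{equation}

We now forget the geometry, the Fock space and formula (\ref{lehn}), and keep only (\ref{ybe})--(\ref{exp}). By a \textit{graded space} we mean a complex vector space $V=\bigoplus_{n\geq0}V_n$ with $\dim V_n<\infty$ and $V_0=\C\,\vac$. The operator $d$ acts on $V_n$ by $n$, and $\langle A\rangle$ is the coefficient of $\vac$ in $A\,\vac$.

\begin{definition}
Let $V$ be a graded space with operators $\alpha_n$ satisfying (\ref{heis}). A \textit{solution of instanton type} is a formal series (\ref{exp}) of degree preserving operators on $V\otimes V$, with $\hbar\neq0$, which satisfies (\ref{ybe}) in each degree of homogeneity in $(u,v)$. We normalize it by a scalar factor so that it fixes $\vac\otimes\vac$. It is \textit{irreducible} if there is no graded subspace $0\neq M\neq V$ such that all coefficients of $R(u)$ preserve $V\otimes M$. Two solutions are \textit{isomorphic} if they are conjugate by $g\otimes g$ for a graded linear isomorphism $g$.
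\end{definition}

For any such solution define $H$ and $K$ by (\ref{HK}), and put
\begin{equation}\label{inv}
\begin{gathered}
\kappa=\tfrac14\,\langle\alpha_1^2H\alpha_{-2}\rangle\,\langle\alpha_2H\alpha_{-1}^2\rangle,\qquad
\chi(z)=1+\hbar\,\langle\alpha_1(z-H)^{-1}\alpha_{-1}\rangle,\\
\sigma_3=\hbar\kappa,\qquad
\sigma_2=4\,\langle\alpha_1K^2\alpha_{-1}\rangle-\tfrac12\,\langle\alpha_2K^2\alpha_{-2}\rangle-\hbar^2 .
\end{gathered}
\end{equation}
The solution determines the bosons up to the \textit{gauge transformations} $\alpha_n\to\lambda_n\alpha_n$ with $\lambda_n\lambda_{-n}=1$. Hence the quantities (\ref{inv}) depend only on its isomorphism class. We call the solution \textit{nondegenerate} if $\kappa\neq0$. This says that $H$ can both cut and join in degree two. For the instanton $R$-matrix $\kappa=-t_1t_2$. Finally, we attach to a solution the unordered triple defined by
\begin{equation}\label{cubic}
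g(z)=z^3+\sigma_2z-\sigma_3=(z-t_1)(z-t_2)(z-t_3).
\end{equation}

\begin{theorem}\label{main}
The assignment $R\mapsto(\{t_1,t_2,t_3\},\chi)$ is a bijection from the isomorphism classes of irreducible nondegenerate solutions of instanton type to the pairs formed by an unordered triple of complex numbers and a rational function such that
$$
\boxed{\ t_1+t_2+t_3=0,\quad t_1t_2t_3\neq0,\quad \log\chi(z)=\frac{\hbar}{z}+O(z^{-3})\ \text{ with }\hbar\neq0.\ }
$$
For each of these solutions, $V$ is the irreducible module with highest weight $\chi$ over the affine Yangian $Y(t_1,t_2,t_3)$ of $\mathfrak{gl}_1$. The matrix elements of $R(u)$ are rational functions, and $R_{12}(u)R_{21}(-u)=1$.
\end{theorem}

Thus the space $V$ and all higher coefficients $R_j$ are determined by the first two coefficients in degrees at most two. No genericity of the parameters is required.

\begin{corollary}\label{fock}
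Every nondegenerate solution of instanton type on the Fock space $\cF$ is isomorphic to the instanton $R$-matrix with $t_1+t_2=\hbar$ and $t_1t_2=-\kappa$.
\end{corollary}

The triple also decides which solutions can appear together in one spin chain. We say that solutions on $V$ and $W$ can be \textit{coupled} if, for some choice of gauge, there is a degree preserving series on $V\otimes W$
$$
R^{VW}(u)=1+\frac1u\Big(\hbar_W\,d\otimes1+\hbar_V\,1\otimes d-\sqrt{\hbar_V\hbar_W}\sum_{n\neq0}\alpha_{-n}\otimes\alpha_n\Big)+\dots
$$
such that QYBE holds on $V\otimes V\otimes W$ and on $V\otimes W\otimes W$.

\begin{theorem}\label{couple}
Two irreducible nondegenerate solutions can be coupled if and only if they have the same triple $\{t_1,t_2,t_3\}$. In particular, the instanton $R$-matrix with parameters $(t_1,t_2)$ can be coupled exactly to the instanton $R$-matrices with parameters $(t_1,t_2)$, $(t_1,t_3)$ and $(t_2,t_3)$.
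\end{theorem}

The main difference from the case of a simple Lie algebra is that the Heisenberg algebra is not rigid. The classical limit does not see the triple, and the space $V$ may be much larger than $\cF$. The coefficient $R_2$ contains a cubic form in the bosons with infinitely many unknown constants. We show that QYBE forces an associativity law on these constants, and that its only nondegenerate solution is the multiplication of Laurent polynomials. This is the origin of the Virasoro algebra.

Let us describe the relation to earlier work. The affine Yangian of $\mathfrak{gl}_1$ appeared in \cite{MO,SV}, and its presentation is due to \cite{AS,Ts}. Its Heisenberg and Virasoro generators were worked out by Proch\'azka \cite{Pr1}, who also studied the $R$-matrices between the three types of Fock spaces \cite{Pr2}. Litvinov and Vilkoviskiy \cite{LV} derived the Yangian relations from the known instanton $R$-matrix. In our setting the $R$-matrix is the unknown. Uniqueness results for neighbouring structures assume a vertex algebra \cite{GG,Li} or a gauge theory \cite{Co} from the start. The existence half of Theorem \ref{main} is closer to known results: see \cite{AGW} for affine Kac-Moody Yangians, \cite{AKM} for MacMahon modules in the trigonometric case, and \cite{COZZ} for geometric constructions. The essentially new part is that there are no other solutions. We prove both halves, and indicate in the text the arguments that are borrowed. Degenerate solutions are not classified here; see Section \ref{degen}.

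The article is organized as follows. In Section \ref{sec2} we study tensor products of spaces with an operator $H$ and their intertwiners. In Section \ref{sec3} we derive the Virasoro algebra and one further relation from QYBE. In Section \ref{sec4} we obtain all relations of the Yangian. In Section \ref{sec5} we construct a solution for every triple and every rational function. The classification is completed in Section \ref{sec6}.

\section{Lehn spaces}\label{sec2}

\subsection{Tensor products}

Fix a complex number $\sigma\neq0$.

\begin{definition}
A \textit{Lehn space} of level $k$ is a graded space $V$ with operators $J_n$ of degree $-n$, $n\neq0$, and an operator $H$ of degree zero, such that
$$
[J_m,J_n]=k\,m\,\delta_{m+n,0},\qquad H\,\vac=0 .
$$
It is \textit{irreducible} if no graded subspace other than $0$ and $V$ is stable under $H$ and all $J_n$.
\end{definition}

On a Lehn space we put
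\begin{gather*}
\Theta=\sum_{n>0}nJ_{-n}J_n,\qquad K=H-\frac\sigma2\,\Theta,\qquad L_n=\frac1n[J_n,K]\quad(n\neq0),\\
\chi_V(z)=1+\sigma\,\langle J_1(z-H)^{-1}J_{-1}\rangle .
\end{gather*}
The \textit{shift} $V(u)$ is obtained by replacing $H$ with $H+ud$. This replaces $L_n$ with $L_n+uJ_n$. The \textit{dual} $V^*$ is the graded dual space, on which $J_n$ and $H$ act as the transposes of $J_{-n}$ and $H$. The \textit{tensor product} $V\otimes W$ is defined by
\begin{equation}\label{cop}
J_n=J_n^{(1)}+J_n^{(2)},\qquad H=H^{(1)}+H^{(2)}+\sigma\sum_{n>0}n\,J_{-n}\otimes J_n ,
\end{equation}
where a superscript indicates the tensor factor. This is the formula of \cite{MO} for the first Chern class in higher rank. The tensor product is associative, and $(V\otimes W)^*\simeq W^*\otimes V^*$. If the levels are $k_1$ and $k_2$, then on $V\otimes W$
\begin{gather}
K=K^{(1)}+K^{(2)}+\omega,\qquad \omega=\frac\sigma2\sum_{n\neq0}n\,J_{-n}\otimes J_n,\label{copK}\\
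L_n=\Big(L_n-\frac{\sigma k_2}{2}\,nJ_n\Big)^{(1)}+\Big(L_n+\frac{\sigma k_1}{2}\,nJ_n\Big)^{(2)} .\label{copL}
\end{gather}
We identify $W\otimes V$ with $V\otimes W$ as a vector space. Its operators are then given by (\ref{copK}) and (\ref{copL}) with the opposite sign of $\sigma$. In degree one the operator $H$ in (\ref{cop}) is block triangular, and inverting $z-H$ gives
\begin{equation}\label{chimult}
\chi_{V(u)\otimes W}(z)=\chi_V(z-u)\,\chi_W(z).
\end{equation}

Let $\cB$ be the algebra generated by the operators $(\ad H)^jJ_n$. The graded subspaces
$$
V'=\cB\,\vac,\qquad V''=\{v:\ \cB v\subset\textstyle\bigoplus_{n>0}V_n\}
$$
are stable under $H$ and the $J_n$. Hence $V$ is irreducible if and only if $V'=V$ and $V''=0$. This has two consequences. First, on an irreducible space an operator of degree zero commuting with $H$ and all $J_n$ is a scalar. Second, if $V^1,\dots,V^N$ are irreducible, then the vector space $\bigotimes V^i$ has no nontrivial graded subspace stable under the algebras $\cB$ of all the factors.

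\subsection{The limit $u\to\infty$}

Let $\KK=\C((u^{-1}))$. Let $E$ be a multigraded space, with degree operators $d_1,\dots,d_N$ and finite-dimensional components for the total degree. Suppose we are given operators $J_n^{(i)}$, which lower $d_i$ by $n$ and preserve the other degrees, and an operator $H^0$ preserving all the $d_i$. Let $\Omega$ be an operator which preserves the total degree and has no component of multidegree zero. Choose $D=\sum a_id_i$ separating the multidegrees within each total degree. We will use $D=d_1$ for $N=2$, and $D=ad_1+d_2$ with $a$ irrational for $N=3$.

\begin{lemma}\label{limit}
Let $M\subset E\otimes\KK$ be a subspace, graded by total degree and stable under $\sum_iJ^{(i)}_n$ and $\mathbf H=uD+H^0+\Omega$. Let $M_\infty\subset E$ consist of the values at $u=\infty$ of those elements of $M$ which are regular there. Then $M_\infty$ has the same graded dimension as $M$, is multigraded, and is stable under $H^0$ and each $J_n^{(i)}$.
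\end{lemma}

\begin{proof}
In each degree the regular elements of $M$ form a direct summand of a free $\C[[u^{-1}]]$-module, which gives the equality of dimensions. The space $M_\infty$ is stable under $D=\lim\mathbf H/u$, so it is multigraded. It is stable under $\sum_iJ_n^{(i)}$, and hence under each summand. Let $m=m_0+m_1u^{-1}+\dots\in M$, where $m_0$ has pure multidegree and $Dm_0=pm_0$. Then $(\mathbf H-up)m$ is regular, with value
$$
(D-p)m_1+H^0m_0+\Omega m_0 .
$$
The component of this vector in the multidegree of $m_0$ is $H^0m_0$.
\end{proof}

It follows that a tensor product of irreducible Lehn spaces $V^i(a_iu)$, taken in any order, is irreducible over $\KK$.

\subsection{Intertwiners}

\begin{definition}
An \textit{intertwiner} for a pair $(V,W)$ is a degree preserving map $R(u):W\otimes V(u)\to V(u)\otimes W$ over $\KK$ which fixes the vacuum and is compatible with $H$ and all $J_n$.
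\end{definition}

Explicitly, $R(u)$ commutes with $J^{(1)}_n+J^{(2)}_n$ and
$$
\big(ud_1+K^{(1)}+K^{(2)}+\omega\big)R(u)=R(u)\big(ud_1+K^{(1)}+K^{(2)}-\omega\big).
$$
For a series $R(u)=\sum_{j\geq0}R_ju^{-j}$ with $R_0=1$ this is the recursion
\begin{equation}\label{rec}
\boxed{\ [d_1,R_{j+1}]+[K^{(1)}+K^{(2)},R_j]+\omega R_j+R_j\,\omega=0 .\ }
\end{equation}
The deduction of QYBE from irreducibility in the next proposition is the usual one for Yangians, see \cite{CP}.

\begin{proposition}\label{inter}
Let $V$, $W$ be irreducible of levels $k_1$, $k_2$, and suppose that an intertwiner exists. Then it is unique, its matrix elements are rational, and
$$
R(u)=1+\frac{r_{VW}}{u}+O(u^{-2}),\qquad
r_{VW}=\sigma\Big(k_2\,d_1+k_1\,d_2-\sum_{n\neq0}J_{-n}\otimes J_n\Big).
$$
Intertwiners of irreducible spaces satisfy QYBE and $R_{12}(u)R_{21}(-u)=1$.
\end{proposition}

\begin{proof}
By irreducibility over $\KK$, the source is spanned by the vectors $w\,\vac$, where $w$ is a word in $H$ and the $J_n$. The intertwiner sends such a vector to the corresponding vector of the target. Both are polynomial in $u$, which gives uniqueness and rationality.

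The product $R_{12}(u)R_{21}(-u)$ is an endomorphism of an irreducible space fixing the vacuum, so it equals $1$. For three spaces with shifts $u_1,u_2,u_3$, both sides of QYBE are morphisms between the two opposite orderings of the triple product, and both fix the vacuum. They therefore agree on the lines $(u_1,u_2,u_3)=(au,u,0)$ with $a$ irrational, and hence everywhere.

Apply Lemma \ref{limit} to the graph of $R(u)$ in the sum of two copies of $V\otimes W$. The limit of the graph contains $(\vac,\vac)$ and is stable under the diagonal action of $\cB\otimes\cB$. So it contains the diagonal, and equals it by dimension. This means that $R(u)=1+O(u^{-1})$.

The operator $r_{VW}$ commutes with $J^{(1)}_n+J^{(2)}_n$, and $[d_1,r_{VW}]=-2\omega$. By (\ref{rec}) with $j=0$, the difference $P=R_1-r_{VW}$ commutes with $d_1$, and therefore with each $J_n^{(i)}$. Take the part of bidegree zero in (\ref{rec}) with $j=1$. Since
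\begin{equation}\label{anti}
\omega\,r_{VW}+r_{VW}\,\omega=-\tfrac12[d_1,r_{VW}^2],
\end{equation}
what remains is $[K^{(1)}+K^{(2)},P]=0$. Thus $P$ commutes with $\cB\otimes\cB$. It kills the vacuum, so $P=0$.
\end{proof}

\section{Virasoro algebra from the Yang-Baxter equation}\label{sec3}

\subsection{The vacuum matrix element}

Let $R(u)$ be a solution of instanton type on $V$, so that $R_1=\hbar r$. We regard $V$ as a Lehn space with $J_n=\alpha_n$, $k=1$, $\sigma=\hbar$, and with $H$ given by (\ref{HK}).

\begin{proposition}\label{isint}
The solution $R(u)$ is an intertwiner for $(V,V)$.
\end{proposition}

\begin{proof}
Write QYBE as
$$
R_{01}(w-u)R_{02}(w)\,R_{12}(u)=R_{12}(u)\,R_{02}(w)R_{01}(w-u)
$$
and expand in $w^{-1}$. The first order gives $[r_{01}+r_{02},R_{12}(u)]=0$, so $R(u)$ commutes with $\alpha_n^{(1)}+\alpha_n^{(2)}$. The coefficient of $w^{-2}$ in $R_{01}R_{02}$ is
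$$
(R_2)_{01}+(R_2)_{02}+\hbar u\,r_{01}+\hbar^2r_{01}r_{02}.
$$
Its vacuum matrix element in the space $0$ equals
$$
\hbar\Big(ud_1+H^{(1)}+H^{(2)}+\hbar\sum_{n>0}n\,\alpha_{-n}\otimes\alpha_n\Big)+\frac{\hbar^2}{2}(d_1+d_2)^2 .
$$
For $R_{02}R_{01}$ we get the same expression with $\alpha_n\otimes\alpha_{-n}$ in the sum.
\end{proof}

\begin{proposition}\label{irred}
If the solution is irreducible, then so is the Lehn space $V$.
\end{proposition}

\begin{proof}
Let $M$ be one of the subspaces $V'$, $V''$. The maps $\bar R_j:V\otimes M\to V\otimes V/M$ induced by $R_j$ satisfy (\ref{rec}), and $\bar R_0=0$. Suppose that $\bar R_j$ is the first nonzero one. By (\ref{rec}) it commutes with $d_1$, and hence with each $\alpha_n^{(i)}$. The part of bidegree zero in the next equation (\ref{rec}) shows that it commutes with $K^{(1)}+K^{(2)}$. Its matrix elements in the first factor are therefore degree preserving $\cB$-linear maps $M\to V/M$.

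For $M=V'$ such a map kills the generator $\vac$. For $M=V''$ its image is a graded $\cB$-submodule of $V/V''$ with no component in degree zero. In both cases the map vanishes, a contradiction. So $R(u)$ preserves $V\otimes V'$ and $V\otimes V''$, which forces $V'=V$ and $V''=0$.
\end{proof}

\subsection{Additive operators}

The following lemma plays the role of the description of primitive elements of a Yangian in \cite{MO}. It does not require irreducibility.

\begin{lemma}\label{prim}
Let $P$ be an operator of degree $-p$ on $V$ such that $P\otimes1+1\otimes P$ commutes with $R(u)$. If $p\neq0$, then $P\in\C\alpha_p$. If $p=0$, then $[P,H]=0$ and $[P,\alpha_n]\in\C\alpha_n$ for all $n$.
\end{lemma}

\begin{proof}
Commutation with $r$ means
$$
p\,(P\otimes1+1\otimes P)=\sum_{n\neq0}\big([P,\alpha_{-n}]\otimes\alpha_n+\alpha_{-n}\otimes[P,\alpha_n]\big).
$$
For $p\neq0$ the vacuum matrix element of this identity is $pP=\langle[P,\alpha_{-p}]\rangle\,\alpha_p$. For $p=0$ the terms with different $n$ vanish separately, so $[P,\alpha_n]\in\C\alpha_n$. In this case the vacuum matrix element of the commutator with $R_2$ gives $[P,H]=0$.
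\end{proof}

Let $P$ be a homogeneous expression in $d$, $K$ and the bosons. It can be evaluated on any Lehn space, and $R(u)$ intertwines its values on $V\otimes V(u)$ and $V(u)\otimes V$. We call $P$ \textit{additive} if both values have the form $P\otimes1+1\otimes P$ plus a scalar. The two scalars then agree, because $R(u)$ fixes the vacuum. So Lemma \ref{prim} applies to every additive expression.

For the rest of this section the solution is irreducible.

\subsection{The cubic term}

\begin{proposition}\label{cub}
We have $[\alpha_m,L_{-m}]=0$, and
\begin{equation}\label{aL}
[\alpha_m,L_n]=m\,c_{m,n}\,\alpha_{m+n}\qquad(m+n\neq0),
\end{equation}
where the number $c_{m,n}$ is a symmetric function of the triple $(m,n,-m-n)$.
\end{proposition}

\begin{proof}
Put $X=(R_2-R_1^2/2)/\hbar$. Then $X_\emptyset=K$ by (\ref{HK}). Equations (\ref{rec}) and (\ref{anti}) give $[d_1,X]=[r,K^{(1)}+K^{(2)}]$. Hence the component of $X$ raising $d_1$ by $n\neq0$ is
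\begin{equation}\label{Xn}
X_n=L_{-n}\otimes\alpha_n-\alpha_{-n}\otimes L_n .
\end{equation}
Since $X$ commutes with $\alpha_m^{(1)}+\alpha_m^{(2)}$, for all $n$ we have
\begin{equation}\label{Xinv}
[\alpha_m^{(1)},X_{m+n}]+[\alpha_m^{(2)},X_n]=0 .
\end{equation}
If $n$ and $m+n$ are nonzero, this reads
\begin{equation}\label{pure}
[\alpha_m,L_{-m-n}]\otimes\alpha_{m+n}=\alpha_{-n}\otimes[\alpha_m,L_n].
\end{equation}
This proves (\ref{aL}) with $c_{m,n}=c_{m,-m-n}$. The derivations $\ad\alpha_m$ commute with each other, so also $c_{m,n}=c_{n,m}$.

Let $Z=[\alpha_m,L_{-m}]=-[\alpha_{-m},L_m]$. Equation (\ref{Xinv}) with $n=0$ says
$$
[\alpha_m^{(2)},X_0]=m\,1\otimes L_m-Z\otimes\alpha_m .
$$
The vacuum matrix element of the left side is $[\alpha_m,K]=mL_m$. Thus $\langle Z\rangle=0$. Next, $Z$ commutes with every $\alpha_l$. For $l\neq m$ this holds because $[\alpha_l,L_{-m}]\in\C\alpha_{l-m}$ commutes with $\alpha_m$, and for $l=m$ we use the second expression for $Z$. Finally, $Z$ is additive by (\ref{copL}), so it commutes with $H$. By Proposition \ref{irred} it is a scalar, and hence zero.
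\end{proof}

In particular,
\begin{equation}\label{norm}
\kappa=c_{1,1}\,c_{-1,-1},\qquad \langle\alpha_1H\alpha_{-1}\rangle=\frac\hbar2,\qquad \log\chi(z)=\frac\hbar z+O(z^{-3}).
\end{equation}

\subsection{Associativity}

\begin{proposition}\label{assoc}
For $m+n\neq0$ we have $[L_m,L_n]=(m-n)\,c_{m,n}L_{m+n}$. For nonzero integers with $m+n+l+p=0$ we have
\begin{equation}\label{ass}
\boxed{\ c_{m,n}\,c_{l,p}=c_{m,l}\,c_{n,p}\quad\text{if }\ m+n\neq0\ \text{ and }\ m+l\neq0 .\ }
\end{equation}
\end{proposition}

\begin{proof}
Let $m+n\neq0$. By (\ref{aL}), the operator $[L_m,L_n]-(m-n)c_{m,n}L_{m+n}$ is unchanged by any substitution $L_j\to L_j+(u+\varepsilon j)\alpha_j$. By (\ref{copL}) it is additive, so
$$
[L_m,L_n]=(m-n)\,c_{m,n}L_{m+n}+\gamma\,\alpha_{m+n}
$$
for a number $\gamma$. Apply $\ad\alpha_l$ and use Proposition \ref{cub}. For $l=-m-n$ we get $\gamma=0$. Otherwise let $p=-l-m-n$, and put
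$$
A=c_{m,n}c_{l,p},\qquad B=c_{m,l}c_{n,p},\qquad C=c_{l,n}c_{m,p},
$$
with the convention $c_{j,-j}=0$. We get $(l+m)B-(l+n)C=(m-n)A$, that is,
$$
(l+m)(B-A)=(l+n)(C-A).
$$
Exchange the pairs $(m,n)$ and $(l,p)$. This preserves $A$, $B$, $C$ and $l+m$, and changes the sign of $l+n$. Hence $(l+m)(B-A)=0$.
\end{proof}

From now on we also assume that $\kappa\neq0$.

\begin{proposition}\label{gauge}
In a suitable gauge all $c_{m,n}$ are equal to a number $c$ with $c^2=\kappa$.
\end{proposition}

\begin{proof}
For $n\geq2$, relation (\ref{ass}) for the quadruple $(n,1,-1,-n)$ gives
$$
c_{1,n}\,c_{-1,-n}=c_{1,n-1}\,c_{-1,1-n}.
$$
So $c_{1,n}c_{-1,-n}=\kappa$ for all $n\geq1$. A gauge transformation multiplies $c_{m,n}$ by $\lambda_m\lambda_n/\lambda_{m+n}$. Choosing $\lambda_2,\lambda_3,\dots$ in turn, we arrange $c_{1,n}=c$ for all $n\geq1$. Then also $c_{-1,-n}=c$. For $m\geq2$ and $n\geq1$, the quadruple $(m,n,-1,1-m-n)$ now gives $c_{m,n}=c_{m-1,n}$. Thus $c_{m,n}=c$ for positive $m,n$, and in the same way for negative $m,n$. Every triple has two entries of the same sign.
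\end{proof}

We change the normalization of the Lehn space to
\begin{equation}\label{renorm}
J_n=\alpha_n/c,\qquad k=1/\kappa,\qquad \sigma=\hbar\kappa=\sigma_3 .
\end{equation}
This does not change $H$, $K$, $\chi$, or the operator $H$ of a tensor product. It divides $L_n$ by $c$.

\begin{definition}
A Lehn space is \textit{conformal} if there are scalars $J_0$ and $\cc$, and an operator $L_0$ differing from $d$ by a scalar, such that for all $m,n\in\mathbb Z$
\begin{equation}\label{vir}
[J_m,L_n]=mJ_{m+n},\qquad [L_m,L_n]=(m-n)L_{m+n}+\frac{\cc}{12}(m^3-m)\,\delta_{m+n,0}.
\end{equation}
\end{definition}

For the second relation with $m+n=0$ it suffices that $[L_m,L_{-m}]-2md$ be a scalar for all $m$. Indeed, we then put $L_0=\frac12[L_1,L_{-1}]$, and the Jacobi identity gives the usual form of the central term. By (\ref{copL}), shifts and tensor products of conformal spaces are conformal.

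\begin{proposition}
With the normalization (\ref{renorm}), the space $V$ is conformal.
\end{proposition}

\begin{proof}
The first relation (\ref{vir}) holds with $J_0=0$, and the second holds for $m+n\neq0$. The first relation gives
$$
[J_l,[L_m,L_{-m}]]=l(l+m)J_l-l(l-m)J_l=2ml\,J_l ,
$$
so $[L_m,L_{-m}]-2md$ commutes with all $J_l$. It is additive by (\ref{copL}), so it commutes with $H$. Hence it is a scalar.
\end{proof}

\subsection{The second parameter}

So far we have met only $\sigma_3$. The parameter $\sigma_2$ comes from one more additive operator. On a conformal space of level $k$ put
$$
Q(A)=2\,[L_{-1},[L_{-1},A]]+[L_{-2},A],\qquad S=Q(K)-\frac{\sigma^2k^2}{2}\,J_{-2}.
$$

\begin{lemma}\label{Sadd}
The operator $S$ is unchanged by shifts. On a tensor product of conformal spaces, $S=S^{(1)}+S^{(2)}$.
\end{lemma}

\begin{proof}
From $[J_n,K]=nL_n$ and (\ref{vir}) we have $[J_{-1},[L_{-1},K]]=2L_{-2}$. Under a shift by $u$, the first term of $Q(K)$ changes by $4uL_{-2}+2u^2J_{-2}$, and the second by the opposite amount. This proves the first claim.

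Under the substitution $L_n\to L_n+\varepsilon nJ_n$, with $K$ fixed, the two terms change by $-4\varepsilon L_{-2}+2\varepsilon^2J_{-2}$ and by $4\varepsilon L_{-2}$. By (\ref{copK}) and (\ref{copL}), on a tensor product we thus have
\begin{equation}\label{QK}
Q(K)=Q(K)^{(1)}+Q(K)^{(2)}+\frac{\sigma^2}{2}\big(k_2^2J_{-2}^{(1)}+k_1^2J_{-2}^{(2)}\big)+Q(\omega).
\end{equation}
Put $\Phi_n=\sum_{p+q=n}(p-q)\,J_p\otimes J_q$, where zero indices are allowed. Then $\omega=-\sigma\Phi_0/4$. Let $b=\sigma k_1k_2/2$. The operators (\ref{copL}) satisfy
$$
[L_m,J_n^{(i)}]=-nJ^{(i)}_{m+n}+(-1)^i\,b\,m^2\,\delta_{m+n,0}.
$$
Writing $J_n=J_n^{(1)}+J_n^{(2)}$, we obtain
\begin{gather*}
[L_{-1},\Phi_0]=-2\Phi_{-1}-2bJ_{-1},\qquad [L_{-1},\Phi_{-1}]=-\Phi_{-2}-3bJ_{-2},\\
[L_{-2},\Phi_0]=-4\Phi_{-2}-16bJ_{-2}.
\end{gather*}
Hence $Q(\Phi_0)=-8bJ_{-2}$ and $Q(\omega)=\sigma^2k_1k_2J_{-2}$. Substituting this into (\ref{QK}) and subtracting $\frac12\sigma^2(k_1+k_2)^2J_{-2}$ gives the second claim.
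\end{proof}

\begin{proposition}\label{Srel}
Let $W=V(u_1)\otimes\dots\otimes V(u_N)$ with $u_i\in\C$. On $W$ and on $W^*$ we have
\begin{equation}\label{S}
S=\frac{\sigma_2}{2}\,J_{-2},
\end{equation}
with $\sigma_2$ as in (\ref{inv}). The central charge of $V$ is
\begin{equation}\label{cc}
\cc=-\sigma_2k-\sigma_3^2k^3 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{prim} and \ref{Sadd}, $S=\frac s2J_{-2}$ on $V$ for some number $s$. From (\ref{vir}) we get $[J_1,[L_{-1},K]]=-2L_0$ and $[J_2,[L_{-1},K]]=-4L_1$, and then
$$
[J_2,Q(K)]=8L_0-2[L_2,L_{-2}]=-\cc .
$$
Thus $\cc=-sk-\sigma^2k^3$, or $s=-\kappa\cc-\hbar^2$. On the other hand,
$$
\frac\cc2=\langle L_2L_{-2}\rangle-2\langle L_1L_{-1}\rangle,\qquad
\langle L_nL_{-n}\rangle=\frac{\langle\alpha_nK^2\alpha_{-n}\rangle}{\kappa\,n^2}\quad(n>0).
$$
This gives $s=\sigma_2$. Lemma \ref{Sadd} extends (\ref{S}) to $W$. The transpose of $R(u)$ is an irreducible solution on $V^*$ with the same invariants (\ref{inv}), and its Lehn space is the dual of $V$. This gives the claim for $W^*$.
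\end{proof}

\section{Affine Yangian}\label{sec4}

\subsection{Generators and relations}

For a sequence of operators $a_j$ and a polynomial $p(x)$, let $a[p]$ be the result of replacing $x^j$ by $a_j$. Likewise $(ab)[p]$ is obtained from $p(x,y)$ by replacing $x^iy^j$ with $a_ib_j$, and similarly for three sequences. Let $g$ be the polynomial (\ref{cubic}), with $\sigma=\sigma_3$.

The affine Yangian $Y(t_1,t_2,t_3)$ \cite{AS,Ts} has generators $e_j,f_j,\psi_j$, $j\geq0$, and the following relations. Here $s$ runs over symmetric polynomials and $p$ over all polynomials:
\begin{gather}
[e_i,f_j]=\psi_{i+j},\qquad [\psi_i,\psi_j]=0,\label{Y1}\\
(ee)[g(x-y)\,s]=0,\qquad (eee)[(x_1-2x_2+x_3)\,s]=0,\label{Y2}\\
(\psi e)[g(x-y)\,p(x,y)]+(e\psi)[g(x-y)\,p(y,x)]=0,\label{Y3}\\
[\psi_0,e_j]=[\psi_1,e_j]=0,\qquad[\psi_2,e_j]=2e_j .\label{Y4}
\end{gather}
The $f_j$ satisfy (\ref{Y2})--(\ref{Y4}) with $g(y-x)$ in place of $g(x-y)$, and with $[\psi_2,f_j]=-2f_j$.

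Put $\psi(z)=1+\sigma\sum_j\psi_jz^{-j-1}$. Relations (\ref{Y3}) and (\ref{Y4}) are the negative and the polynomial part of the identity $\psi(z)\,e[g(z-x)p]+e[g(x-z)p]\,\psi(z)=0$. Together with their analogues for $f_j$ they are thus equivalent to
\begin{equation}\label{series}
\psi(z)\,e[p]=e[\varphi(z-x)\,p]\,\psi(z),\qquad \psi(z)\,f[p]=f[\varphi(z-x)^{-1}p]\,\psi(z),
\end{equation}
where $\varphi(z)=\prod_i(z+t_i)/(z-t_i)$ and all functions are expanded in $z^{-1}$.

On any Lehn space we put
\begin{equation}\label{ef}
e_j=(\ad H)^jJ_{-1},\qquad f_j=-(-\ad H)^jJ_1,\qquad \psi_j=[e_j,f_0].
\end{equation}
Then $f_j\vac=0$ and $\psi(z)\vac=\chi_V(z)\vac$. The operator $e_j$ of the dual space is the transpose of $-f_j$.

\begin{theorem}\label{yang}
Let $V$ be the space of an irreducible nondegenerate solution, normalized by (\ref{renorm}), and let $W=V(u_1)\otimes\dots\otimes V(u_N)$ with $u_i\in\C$. Then the operators (\ref{ef}) define an action of $Y(t_1,t_2,t_3)$ on $W$.
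\end{theorem}

The rest of this section is the proof. We first check the lowest relations, and then propagate them by conjugation. This strategy goes back to Levendorskii \cite{Lev}, see also \cite{GNW,Ts}. Here the conjugating operator is supplied by the unknown $R$-matrix.

\subsection{The lowest relations}

Let $k$ now be the level of $W$, and put $a=\sigma k/2$. Then $e_1=L_{-1}+aJ_{-1}$ and $f_1=-L_1-aJ_1$. By (\ref{vir}),
\begin{equation}\label{low}
[e_0,f_0],\qquad [e_1,f_0],\qquad [e_1,f_1]-2d\qquad\text{are scalars},
\end{equation}
and for $n\geq1$
\begin{equation}\label{Jef}
J_{-n}=\frac{(\ad e_1)^{n-1}e_0}{(n-1)!},\qquad J_n=-\frac{(\ad f_1)^{n-1}f_0}{(n-1)!}.
\end{equation}

\begin{lemma}\label{lowest}
Relations (\ref{Y2}) hold for $s=1$.
\end{lemma}

\begin{proof}
The second relation is $[e_0,[e_0,e_1]]=0$, which follows from $[e_1,e_0]=J_{-2}$. For the first one, the Leibniz rule gives
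$$
(ee)[(x-y)^3]=[e_3,e_0]-3[e_2,e_1]=(\ad H)^2[e_1,e_0]-4[e_2,e_1].
$$
The left side is unchanged by shifts, so we may compute it with $H'=H-a\,d$ in place of $H$. Then $e_1$ becomes $L_{-1}$, and $[H',J_{-2}]=2L_{-2}+\sigma kJ_{-2}$. Therefore
$$
(ee)[(x-y)^3]=-2Q(H')+2\sigma kL_{-2}+\sigma^2k^2J_{-2}.
$$
We have $H'=K+\frac\sigma2\Theta-a\,d$ and $Q(d)=-2L_{-2}$. Moreover,
\begin{align*}
[L_{-1},[L_{-1},\Theta]]&=2\sum_{q\geq0}(q+1)J_{-q-2}J_q,\\
[L_{-2},\Theta]&=-J_{-1}^2-4\sum_{q\geq0}(q+1)J_{-q-2}J_q ,
\end{align*}
so $Q(\Theta)=-e_0^2$. Using (\ref{S}), we find
$$
(ee)[(x-y)^3]=-2S+\sigma e_0^2=-\sigma_2[e_1,e_0]+\sigma_3e_0^2 .
$$
This is $(ee)[g(x-y)]=0$.
\end{proof}

\subsection{Vacuum matrix element of the monodromy}

By Proposition \ref{isint} and associativity of the tensor product, the monodromy matrix
$$
\cL(u)=R_{01}(u-u_1)\cdots R_{0N}(u-u_N)=1+O(u^{-1})
$$
is an intertwiner for $(V,W)$. Let $\cT=\cL(u)_\emptyset$. It is an invertible series of operators on $W$.

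\begin{lemma}\label{conj}
For every polynomial $p(x)$,
$$
\boxed{\ \cT^{-1}e[p]\,\cT=e[\chi(x-u)\,p],\qquad \cT^{-1}f[p]\,\cT=f[\chi(x-u)^{-1}p],\ }
$$
where $\chi=\chi_V$ and the right sides are expanded in $u^{-1}$.
\end{lemma}

\begin{proof}
The vacuum matrix element of the intertwining relation for $H$ gives $[H,\cT]=0$. So it is enough to treat $p=1$. Let $A$ be the restriction of $H$ to $V_1$. For $v\in V_1$ consider the operator $B(v)=\cT^{-1}\langle\vac|\cL(u)|v\rangle$ on $W$. The matrix element of the intertwining relation between $\langle\vac|$ and $|v\rangle$ gives
$$
[H,B(v)]-B\big((u+A)v\big)=\sigma\,\langle\vac|J_1|v\rangle\,e_0 .
$$
This determines the coefficients of $B$ recursively, and the solution is
$$
B(v)=\sigma\,e\big[\langle\vac|J_1(x-u-A)^{-1}|v\rangle\big].
$$
Commutation of $\cL(u)$ with the total $J_{-1}$ gives $\cT^{-1}e_0\cT=e_0+B(J_{-1}\vac)$. This is the first formula. The transpose of $\cL(u)$ is an intertwiner for $(V^*,W^*)$, and $\chi_{V^*}=\chi$. The same argument for it gives $\cT f[p]\,\cT^{-1}=f[\chi(x-u)p]$.
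\end{proof}

Since $\hbar\neq0$, we have
\begin{equation}\label{logchi}
\log\chi(x-u)=\sum_{j\geq0}q_j(x)\,u^{-j-1},\qquad q_j(x)=-\hbar\,x^j+\text{lower terms}.
\end{equation}

\subsection{Proof of Theorem \ref{yang}}

By Lemma \ref{conj}, the kernel of the map $p\mapsto(ee)[p]$ is stable under multiplication by the coefficients of $\chi(x-u)\chi(y-u)$. By (\ref{logchi}) these coefficients generate all symmetric polynomials. The same holds in three variables. Thus Lemma \ref{lowest} implies (\ref{Y2}). Applying this to $W^*$ and transposing, we get the corresponding relations for $f_j$.

Let $I\subset\C[x,y]$ be the kernel of the linear map $x^iy^j\mapsto[e_i,f_j]$. It is stable under multiplication by the coefficients of $\chi(x-u)/\chi(y-u)-1$. It also contains these coefficients, because $[e_0,f_0]$ is a scalar. By (\ref{logchi}), $I$ contains all nonempty products of the polynomials $x^j-y^j$, $j\geq1$. The products $(x-y)^i(x^j-y^j)$ span the ideal $(x-y)$, since $(x^j-y^j)/(x-y)$ equals $jy^{j-1}$ modulo $x-y$. Therefore $[e_i,f_j]=\psi_{i+j}$, and (\ref{Y4}) follows from (\ref{low}).

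Commuting the first relation (\ref{Y2}) with $f_l$, we obtain (\ref{Y3}) for $p=x^ls$. Such polynomials span $\C[x,y]$. The relations between $\psi_i$ and $f_j$ are obtained in the same way. Thus (\ref{series}) holds. Conjugation by $\psi(z)$ acts on the commutators $[e_i,f_j]$ through multiplication by $\varphi(z-x)/\varphi(z-y)$, which equals $1$ modulo $x-y$. Hence $[\psi_i,\psi_j]=0$. \qed

\section{Construction of $R$-matrices}\label{sec5}

In this section we fix a triple with $t_1+t_2+t_3=0$ and $\sigma=t_1t_2t_3\neq0$.

\subsection{From intertwiners to solutions}

\begin{lemma}\label{recog}
Let $V$ be an irreducible Lehn space of level $k\neq0$ such that
\begin{equation}\label{JJH}
[J_m,[J_n,H]]=mn\,J_{m+n}\qquad(m+n\neq0).
\end{equation}
Then an intertwiner $R(u)$ for $(V,V)$ is an irreducible nondegenerate solution of instanton type, with $\hbar=\sigma k$ and $\kappa=1/k$. The Lehn space attached to it by (\ref{HK}) and (\ref{renorm}) can be taken to be a shift of $V$.
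\end{lemma}

\begin{proof}
By Proposition \ref{inter}, $R(u)$ is a solution of instanton type with $\alpha_n=J_n/\sqrt k$. Let $H^R$ be its operator (\ref{HK}), and let $P=H^R-H$. By Proposition \ref{isint}, $P\otimes1+1\otimes P$ commutes with $R(u)$. Lemma \ref{prim} gives $[P,H]=[P,H^R]=0$ and $[P,J_n]=\mu_nJ_n$. By (\ref{JJH}) we have $\mu_{m+n}=\mu_m+\mu_n$, so $\mu_n=n\mu_1$. Then $P+\mu_1d$ commutes with $H$ and all $J_n$ and kills the vacuum, so it is zero. The operators $\alpha_n$, $d$ and $(R_2)_\emptyset$ are matrix elements of coefficients of $R(u)$, up to nonzero factors. So the solution is irreducible. Finally, $c_{m,n}=1/\sqrt k$ by (\ref{JJH}).
\end{proof}

\subsection{$R$-matrix for the Fock space}

We recall the construction of the instanton $R$-matrix as a Virasoro intertwiner \cite{MO}. Let $k=-1/(t_1t_2)$, so that $\sigma k=-t_3$. On $\cF$ put $J_{-n}=-\alpha_{-n}$ and $J_n=\alpha_n/(t_1t_2)$ for $n>0$. The operator (\ref{lehn}) becomes
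$$
K=\frac{1}{6k^2}\sum_{l+m+n=0}:\!J_lJ_mJ_n\!:\,,
$$
where all indices are nonzero. This makes $\cF$ an irreducible Lehn space with $L_n=\frac1{2k}\sum_{l+m=n}:\!J_lJ_m\!:$. It satisfies (\ref{JJH}) and is conformal with $\cc=1$.

On $\cF\otimes\cF$ put $J_n^\pm=J_n^{(1)}\pm J_n^{(2)}$. Then
\begin{multline*}
ud_1+K^{(1)}+K^{(2)}\pm\omega\\
=\frac{1}{24k^2}\sum_{l+m+n=0}:\!J^+_lJ^+_mJ^+_n\!:+\frac u2(d_1+d_2)+\frac1{2k}\sum_{n\neq0}J^+_{-n}T^\pm_n,
\end{multline*}
where
$$
T_n^\pm=\frac1{4k}\sum_{l+m=n}:\!J^-_lJ^-_m\!:+\frac{u\pm t_3n}{2}\,J^-_n .
$$
The operators $T^\pm_n$ define two Feigin-Fuchs representations of the Virasoro algebra on the Fock space of $J^-$. Both have central charge $1-6kt_3^2$ and highest weight $k(u^2-t_3^2)/4$. The leading term of $T^\pm_n$ in $u$ is $uJ^-_n/2$, so over $\C(u)$ both are Verma modules. The isomorphism between them that fixes the vacuum, extended by the identity on the Fock space of $J^+$, is an intertwiner.

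By Lemma \ref{recog} we get an irreducible nondegenerate solution. Formula (\ref{cc}) with $\cc=1$ gives $\sigma_2=t_1t_2-t_3^2$, so its triple is $\{t_1,t_2,t_3\}$. By Theorem \ref{yang} and (\ref{chimult}), every \textit{Fock product} $\cF(u_1)\otimes\dots\otimes\cF(u_N)$ is a module over $Y(t_1,t_2,t_3)$, and its vacuum has weight
\begin{equation}\label{fockw}
\prod_{i=1}^N\frac{z-u_i-t_3/2}{z-u_i+t_3/2}.
\end{equation}

\subsection{Interpolation in the rank}

We pass from Fock products to arbitrary highest weights by treating the rank $N$ as a variable, as is customary for $W_{1+\infty}$ \cite{SV,Pr1}. Let $\mathfrak A$ be the free graded algebra on the symbols $J_n$ and $H$. It contains the elements (\ref{ef}).

Consider a Lehn space in which (\ref{Jef}) and the Yangian relations hold, and let $\chi(z)=1+\sigma\sum\chi_jz^{-j-1}$ be its highest weight. For $w\in\mathfrak A$ we can compute $w\,\vac$ by a fixed procedure. We express $J_n$ by (\ref{Jef}), and move $H$, $f_j$ and $\psi_j$ to the right by (\ref{ef}), (\ref{Y1}) and (\ref{series}). The result is a combination of vectors $e_{i_1}\cdots e_{i_n}\vac$. In particular,
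\begin{equation}\label{univ}
\langle w\rangle=\langle w\rangle_\chi ,
\end{equation}
where $\langle w\rangle_\chi$ is a universal polynomial in finitely many $\chi_j$.

The weights (\ref{fockw}) are Zariski dense among all series $\chi$. Indeed, the coefficient of $z^{-j-1}$ in the logarithm of (\ref{fockw}) is $-t_3\sum_iu_i^j$ plus a combination of lower power sums. The zeroth power sum is $N$, and for $N\geq M$ the next $M$ power sums are arbitrary. Therefore \textit{a polynomial identity between the $\chi_j$ and the numbers $\langle w\rangle_\chi$ holds for all $\chi$ if it holds for Fock products}.

In particular, $\langle\ \cdot\ \rangle_\chi$ is a linear functional on $\mathfrak A$ for every $\chi$. Put
$$
V_\chi=\mathfrak A\,/\,\{b:\ \langle ab\rangle_\chi=0\ \text{for all }a\in\mathfrak A\}.
$$
By density, $V_\chi$ vanishes in negative degrees. It is one-dimensional in degree zero, because $\langle ab\rangle_\chi=\langle a\rangle_\chi\langle b\rangle_\chi$ for $b$ of degree zero. Again by density, $H\vac=0$, the $J_n$ have level $\chi_0$, and the relations (\ref{Jef}), (\ref{JJH}) and those of the Yangian hold. By construction $V_\chi$ is irreducible, with highest weight $\chi$. The next fact is standard, compare \cite{Ts}. We include a proof valid for all values of the parameters.

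\begin{lemma}
If $\chi$ is rational, the graded components of $V_\chi$ are finite-dimensional.
\end{lemma}

\begin{proof}
Write $V=V_\chi$. Assume that $V_n$ is finite-dimensional, that $\psi(z)$ is rational on $V_n$, and that there is a polynomial $p_{n-1}\neq0$ with $e[p_{n-1}q]V_{n-1}=0$ for all $q$. This holds for $n=0$. By rationality there is a polynomial $a\neq0$ with $\psi[aq]V_n=0$ for all $q$. Put $p_n=ap_{n-1}$. For $v\in V_n$,
$$
f_j\,e[p_nq]\,v=e[p_nq]\,f_jv-\psi[x^jp_nq]\,v=0 .
$$
By the reordering procedure applied to the left, a vector of positive degree killed by all $f_j$ is zero. Hence $e[p_nq]V_n=0$, and $V_{n+1}=\sum_je_jV_n$ is finite-dimensional. Reducing $\varphi(z-x)$ modulo $p_n(x)$ in (\ref{series}), we see that $\psi(z)$ is rational on $V_{n+1}$.
\end{proof}

\begin{proposition}\label{exist}
For any rational $\chi$, $\chi'$ there is an intertwiner for $(V_\chi,V_{\chi'})$.
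\end{proposition}

\begin{proof}
Let $w\in\mathfrak A$. By (\ref{cop}), its vacuum expectation on $V_\chi(u)\otimes V_{\chi'}$ is a universal linear combination of terms $u^i\langle w'\rangle_\chi\langle w''\rangle_{\chi'}$. The combination is finite, since the degrees of the intermediate vectors are bounded in terms of $w$. A tensor product of two Fock products is a Fock product. So by (\ref{chimult}) this combination equals
$$
\langle w\rangle_{\chi(z-u)\chi'(z)}
$$
when $\chi$ and $\chi'$ have the form (\ref{fockw}), and by density it does so always. The same is true for $V_{\chi'}\otimes V_\chi(u)$. These two spaces are irreducible over $\KK$ and have the same vacuum expectations. Hence $w\,\vac\mapsto w\,\vac$ is a well defined isomorphism between them.
\end{proof}

\section{Classification of solutions}\label{sec6}

\subsection{Proof of Theorem \ref{main}}

Let $R(u)$ be an irreducible nondegenerate solution on $V$. Its triple has sum zero and product $\hbar\kappa\neq0$. The function $\chi$ is rational because $\dim V_1<\infty$, and it has the required expansion by (\ref{norm}). By Theorem \ref{yang} the Yangian acts on $V$. By (\ref{Jef}) its image is $\cB$, and the image contains $d$ by (\ref{low}). So $V$ is an irreducible module with highest weight $\chi$.

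By (\ref{univ}), the Lehn space $V$ has the same vacuum expectations as $V_\chi$. Both are irreducible, so they are isomorphic. By Propositions \ref{isint} and \ref{inter}, $R(u)$ is the unique intertwiner, it is rational, and $R_{12}(u)R_{21}(-u)=1$. In particular, the triple and $\chi$ determine the solution up to isomorphism.

Conversely, let a triple and a function $\chi$ be given as in the theorem. The space $V_\chi$ has level $\hbar/\sigma\neq0$. Proposition \ref{exist} and Lemma \ref{recog} give an irreducible nondegenerate solution on it, with $\sigma_3=\sigma$. The function attached to this solution is $\chi(z-a)$ for some $a\in\C$. The coefficient of $z^{-2}$ in $\log\chi(z-a)$ is $\hbar a$, so $a=0$ by (\ref{norm}). The relation $(ee)[g(x-y)]=0$ holds on $V_\chi$ both for the given triple and for the triple of the solution. Since $[e_1,e_0]=J_{-2}\neq0$, the two values of $\sigma_2$ agree. \qed

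\subsection{Fock and MacMahon spaces}

\begin{proof}[Proof of Corollary \ref{fock}]
A solution on $\cF$ is irreducible, since the bosons act irreducibly. As $\dim\cF_1=1$, formula (\ref{norm}) gives
\begin{equation}\label{mac}
\chi(z)=\frac{z+\hbar/2}{z-\hbar/2}.
\end{equation}
For $n\neq0$ the operator $L_n-\frac1{2k}\sum_{l+m=n}:\!J_lJ_m\!:$ commutes with all bosons and has nonzero degree, so it vanishes. Thus $\cc=1$, and (\ref{cc}) gives $\sigma_2=-\kappa-\hbar^2$. Therefore
$$
g(z)=(z+\hbar)(z^2-\hbar z-\kappa).
$$
So the invariants depend only on $\hbar$ and $\kappa$. They coincide with those of the instanton $R$-matrix with $t_1+t_2=\hbar$ and $t_1t_2=-\kappa$.
\end{proof}

More generally, the solutions with $\dim V_1=1$ are those with the weight (\ref{mac}) and an arbitrary triple. For generic parameters these are the MacMahon modules, with a basis of plane partitions \cite{FJMM,Pr1}. For a fixed triple such a module is a Fock space exactly when $-\hbar$ is one of $t_1,t_2,t_3$.

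\subsection{Coupling and triality}

\begin{proof}[Proof of Theorem \ref{couple}]
If the triples agree, Propositions \ref{exist} and \ref{inter} give a coupling.

Conversely, let $R^{VW}(u)$ be a coupling, normalized to fix the vacuum. Regard both spaces as Lehn spaces with $\sigma=1$, with $J_n=\sqrt{\hbar_V}\,\alpha_n$ on $V$ and $J_n=\sqrt{\hbar_W}\,\alpha_n$ on $W$. Define an operator $\widetilde H$ on $W$ by
$$
(R_2^{VW})_\emptyset=\hbar_V\widetilde H+\tfrac12\hbar_V^2d^2 .
$$
Apply the computation of Proposition \ref{isint} to $V\otimes V\otimes W$ and to $V\otimes W\otimes W$. It shows that $R^{VW}(u)$ and the given solution on $W$ are both intertwiners when $W$ is equipped with $\widetilde H$. As in the proof of Lemma \ref{recog}, $\widetilde H$ differs from the operator $H$ of $W$ by a multiple of $d$. So $R^{VW}(u)$ is an intertwiner for $V$ and a shift of $W$.

The derivation of (\ref{Xn})--(\ref{pure}) applies to this intertwiner, with $J_n$ in place of $\alpha_n$ and $X=R_2-R_1^2/2$. Equation (\ref{pure}) says that $V$ and $W$ have the same constants $c_{m,n}$. We can therefore make both spaces conformal by the same rescaling of the $J_n$, and they have the same $\sigma_3$. By Lemma \ref{Sadd} and (\ref{S}), the operator
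$$
\sigma_2^V\,J_{-2}\otimes1+\sigma_2^W\,1\otimes J_{-2}
$$
commutes with $R^{VW}(u)$, and so with $r_{VW}$. The sum $J_{-2}\otimes1+1\otimes J_{-2}$ commutes with $r_{VW}$, while $J_{-2}\otimes1$ does not. Hence $\sigma_2^V=\sigma_2^W$.
\end{proof}

\subsection{Degenerate solutions}\label{degen}

The condition $\kappa\neq0$ cannot be dropped. Take $\cF$ with $J_n=\alpha_n$, $\sigma=\hbar$ and $K=0$. The intertwiner is then the automorphism of the polynomial ring $\cF\otimes\cF$ which fixes $p_n\otimes1+1\otimes p_n$ and multiplies $p_n\otimes1-1\otimes p_n$ by $(u+n\hbar)/(u-n\hbar)$. This is a free solution, in which different modes do not interact.

For $m\geq3$ we can keep the free solution on the modes not divisible by $m$, and put an instanton $R$-matrix with $t_1+t_2=m\hbar$ on the bosons $\alpha_{mn}/\sqrt m$. All these solutions have $\kappa=0$ and the same invariants (\ref{inv}). Thus degenerate solutions are not determined in any bounded range of degrees. They still satisfy the associativity law (\ref{ass}). Their classification, and the extension of Theorem \ref{main} to several bosons, are left open.

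\end{document}
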